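\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ram}{Ram}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\rddown}[1]{\lfloor #1\rfloor}
\newcommand{\rdup}[1]{\lceil #1\rceil}
\newcommand{\head}[1]{\par\medskip{\textbf{\sffamily #1}}}

\title[Iitaka fibrations of adjoint divisors]
{Effectivity of Iitaka fibrations for adjoint divisors}
\author{Claude}
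\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a smooth complex projective variety of dimension $d$ with $\kappa(W)\ge 0$, and let
$L$ be any pseudo-effective integral divisor with $\kappa(K_W+L)\ge 0$. Let $b$ be the greatest
common divisor of the degrees in which $K_W+L$ has sections. We show that $|m(K_W+L)|$ defines an
Iitaka fibration for every multiple $m$ of $b$ with $m\ge m(d)b$, where $m(d)$ depends only on
$d$. A similar result holds for klt pairs. We also extend the theorem of Birkar and Zhang on big
polarized pairs to all Kodaira dimensions, assuming abundance along the Iitaka fibres. Under the
same assumption we compute the least degree defining the Iitaka fibration of an integral adjoint
divisor, up to a factor depending only on the Kodaira dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$. Divisors have rational coefficients unless we say otherwise, and $|D|$
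stands for $|\rddown{D}|$.

\head{Iitaka fibrations of adjoint divisors.}
Let $D$ be a $\Q$-Cartier divisor with $\kappa(D)\ge 0$ on a normal projective variety $X$. The
ratios of sections of equal multiples of $D$ generate the function field of the base of the
\emph{Iitaka fibration} of $D$. We say that $|mD|$ \emph{defines an Iitaka fibration} if it is
nonempty and the ratios of its own sections generate this field. For this to happen, $m$ must be
divisible by the \emph{exponent}
$$
b(D):=\gcd\{m\in\N \mid |mD|\neq\emptyset\}.
$$
If $D=K_W$ for a smooth variety $W$ with very general Iitaka fibre $F$, the exponent is the least
$b_F$ with $|b_FK_F|\ne\emptyset$.

Birkar and Zhang \cite[Theorem 1.2]{BZ} found a degree $m$ for which $|mK_W|$ defines an Iitaka
fibration in terms of $\dim W$, $b_F$, and the middle Betti number of a cyclic cover of $F$. The
conjecture that $\dim W$ suffices was recently proved by OpenAI \cite{O2}, and again by Hu, Liu
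and Shen \cite{HLS}. Our first result says that the uniformity persists when an arbitrary
pseudo-effective divisor is added to $K_W$.

\begin{thm}\label{t-smooth}
For each $d\in\N$ there is $m(d)\in\N$ with the following property. Let $W$ be a smooth
projective variety of dimension $d$ with $\kappa(W)\ge0$, and let $L$ be a pseudo-effective
integral divisor with $\kappa(K_W+L)\ge 0$. Put $b=b(K_W+L)$. Then $|m(K_W+L)|$ defines an Iitaka
fibration for every $m\ge m(d)b$ divisible by $b$.

If the base of this fibration is not uniruled, $m(d)$ can be replaced with a number depending
only on $\kappa(K_W+L)$.
\end{thm}

The divisor $L$ need not be nef or effective, and the section ring of $K_W+L$ need not be finitely
generated. The factor $b$ is unavoidable (Example \ref{e-torsion}). For $L=0$ it is bounded in
terms of $d$ by \cite{O2}, and the first assertion becomes the effective Iitaka fibration theorem.
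We do not give a new proof of that case: our argument uses the good minimal models, index bounds
and denominator bounds of the preprints \cite{O1,O2,O3,HLS}, which we quote in Theorem
\ref{t-recent}.

Besides \cite[Theorem 1.2]{BZ}, the closest earlier results treat:

$\bullet$ $K_W$, for a non-uniruled base and maximal variation, with a bound involving invariants
of $F$ and assuming that $F$ has a good minimal model \cite{Pa},

$\bullet$ big divisors $K_X+B+M$ with $M$ nef of bounded Cartier index \cite[Theorem 1.3]{BZ},

$\bullet$ nef and big integral divisors dominating a pseudo-effective klt divisor $K_X+B$, and big
integral divisors on klt Calabi-Yau pairs \cite[Theorem 1.3, Corollary 1.4]{B23},

$\bullet$ dlt pairs polarized by a nef and log big divisor \cite{Ha},

$\bullet$ $K_X+B$ for lc pairs with rational coefficients in a finite set \cite{O3} or in a DCC
set \cite[Corollary 1.2]{HLS}.

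\head{Pairs with a pseudo-effective twist.}
A \emph{model} of the Iitaka fibration of $D$ is a diagram
$X\overset{\mu}\leftarrow V\overset{f}\to Y$ in which $V$ and $Y$ are smooth and projective, $\mu$
is a birational morphism, and $f$ is a contraction birational to the fibration. We write $F$ for a
very general fibre of $f$. The main ingredient of Theorem \ref{t-smooth} is the following
statement about pairs.

\begin{thm}\label{t-pairs}
Let $\Lambda\subset[0,1]\cap\Q$ be a DCC set and $d,r\in\N$. There is $m(\Lambda,d,r)\in\N$ such
that if:
\begin{itemize}
\item[(i)] $(X,B)$ is a projective klt pair of dimension $d$,
\item[(ii)] the coefficients of $B$ belong to $\Lambda$,
\item[(iii)] $rM$ is nef and Cartier, and $K_X+B+M$ is pseudo-effective,
\item[(iv)] $L$ is a pseudo-effective integral $\Q$-Cartier divisor such that $D:=K_X+B+M+L$ has
$\kappa(D)\ge0$, and
\item[(v)] on some model of the Iitaka fibration of $D$ we have $\mu^*M\equiv f^*M_Y$ with $rM_Y$
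Cartier,
\end{itemize}
then $|mD|$ defines an Iitaka fibration for every $m$ divisible by $m(\Lambda,d,r)b(D)$.
\end{thm}

Condition (v) is automatic if $M=0$ or if $D$ is big. The theorem becomes false if klt is weakened
to lc, or if one drops the DCC, the pseudo-effectivity in (iii), or (v). See Example
\ref{e-halphen}.

\head{Polarized pairs of arbitrary Kodaira dimension.}
One would like to delete the bigness assumption from \cite[Theorem 1.3]{BZ}, at the cost of letting
the bound depend on the exponent. Example \ref{e-halphen} shows that multiple fibres prevent this.
They are the only further obstruction, provided that the divisor is abundant along the fibres in
the following sense.

\begin{defn}\label{d-inv}
Let $D$ be a $\Q$-Cartier divisor with $\kappa(D)\ge 0$.

(1) $D$ is \emph{fibrewise rigid} if on some model $\kappa_\sigma((\mu^*D+E)|_F)=0$, where $E$ is
the reduced exceptional divisor of $\mu$. The same then holds on every higher model.

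(2) For a model and a prime divisor $P$ on $Y$, take the greatest common divisor of the
multiplicities in $f^*P$ of the components mapping onto $P$. The \emph{multiplicity} $\iota(D)$ is
the least common multiple of these numbers, over all models and all $P$.
\end{defn}

Big divisors and semi-ample divisors are fibrewise rigid, and so are the divisors of Theorem
\ref{t-pairs}, as its proof shows. The number $\iota(D)$ divides the degree of every rational
multisection. It equals $1$ when $F$ is rationally connected, by \cite{GHS}.

\begin{thm}\label{t-polarized}
Let $\Lambda\subset[0,1]\cap\Q$ be a DCC set and $d,r,b,\iota\in\N$. There is
$m(\Lambda,d,r,b,\iota)\in\N$ such that if:
\begin{itemize}
\item[(i)] $(X,B)$ is a projective lc pair of dimension $d$,
\item[(ii)] the coefficients of $B$ belong to $\Lambda$,
\item[(iii)] $rM$ is nef and Cartier, and
\item[(iv)] $D:=K_X+B+M$ has $\kappa(D)\ge0$ and is fibrewise rigid, with $b(D)\mid b$ and
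$\iota(D)\mid\iota$,
\end{itemize}
then $|mD|$ defines an Iitaka fibration for every $m$ divisible by $m(\Lambda,d,r,b,\iota)$.
\end{thm}

A big divisor has $b(D)=\iota(D)=1$, so this extends the rational case of \cite[Theorem 1.3]{BZ}.

\head{The optimal degree.}
If neither the dimension nor the coefficients are fixed, the correct size of $m$ can still be read
off from the base. Let $a(D)$ be the infimum of the numbers $t>0$ for which there are a model and a
nef divisor $H$ on $Y$ such that
$$
\mu^*D-f^*H\quad\text{and}\quad K_Y+tH
$$
are pseudo-effective. This is a version of the Fujita invariant of the base. It vanishes when $Y$
is not uniruled, by \cite{BDPP}.

\begin{thm}\label{t-optimal}
For each $\kappa\in\N$ there is $c(\kappa)\in\N$ with the following property. Assume that:
\begin{itemize}
\item[(i)] $(X,B)$ is a projective lc pair of any dimension,
\item[(ii)] $M$ is nef and $K_X+B+M$ is pseudo-effective,
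\item[(iii)] $D$ is integral and $\Q$-Cartier, and $D-(K_X+B+M)$ is pseudo-effective, and
\item[(iv)] $\kappa(D)=\kappa$ and $D$ is fibrewise rigid.
\end{itemize}
Let $m$ be a multiple of $b(D)$. Then $|mD|$ defines an Iitaka fibration if
$m\ge c(\kappa)(a(D)+b(D))$, and does not if $m<a(D)/(\kappa+1)$.
\end{thm}

Thus the least such degree is $a(D)+b(D)$ up to a factor depending only on $\kappa$. The proof of
this theorem does not use Theorem \ref{t-recent}.

Two questions are left open. We do not know whether the inequality in Theorem \ref{t-smooth} can be
relaxed to $m\ge m(d)$ while keeping $b\mid m$. Nor do we know whether fibrewise rigidity is needed
in Theorems \ref{t-polarized} and \ref{t-optimal}. The constants we obtain are not explicit.

\head{About this paper.}
Section 2 collects the results that we quote. In Section 3 we prove effective birationality for big
divisors which are neither nef nor of bounded denominator. In Section 4 we descend divisors and
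their pseudo-effectivity to the base of a fibration. Section 5 contains the examples, and Section 6
the proofs of the four theorems.

\head{A few words about the proof of Theorem \ref{t-pairs}.}
As in \cite{FM,BZ}, the sections come from a big divisor $N$ on $Y$. Now, however, $N$ only
dominates the divisor $K_Y+B_Y+J_Y$ of the canonical bundle formula, and the latter need not be big.
Moreover, $N$ need not have a minimal model, and its denominators can be large even outside
$\Supp B_Y$.

We deal with the denominators by showing that $N$ dominates $K_Y+B'+J_Y$ for a larger divisor $B'$
whose coefficient is at least $1-1/e$ wherever $N$ has denominator $e$. By the ACC theorems of
\cite{BZ}, $B_Y$ can be rounded down to a finite set without losing pseudo-effectivity. The gap
between the rounded boundary and $B'$ bounds the locus of large denominators by a fixed multiple of
$N$.

To deal with the lack of a minimal model, we write an integral big divisor as ample plus effective
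and keep only a small fractional piece of the effective part. Added to the log canonical divisor,
this gives an $\epsilon$-lc pair of general type which is $\Q$-linearly equivalent to a divisor of
bounded denominator. Birkar's theorem \cite{B23} applies on its minimal model.

\section{Preliminaries}

\head{Notation and terminology.}
We follow \cite{BZ} for pairs, generalized pairs and the LMMP, and $\N$ is the set of positive
integers. Sections are viewed as rational functions, so $g\in H^0(D)$ means $g=0$ or
$\Div g+D\ge0$. The fractional part of $D$ is $\langle D\rangle$. We write $D\preceq D'$ if $D'-D$
is pseudo-effective, and $qD\sim qD'$ if $q(D-D')$ is principal.

A generalized pair $(X,B+M)$ is \emph{of type} $(\Lambda,d,r)$ if it is projective and generalized
lc of dimension at most $d$, the coefficients of $B$ are in $\Lambda$, and $r$ times the nef part
is Cartier on some birational model.

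\head{Rigid divisors.}
For a pseudo-effective divisor $G$ on a smooth projective variety, let $N_\sigma(G)$ be Nakayama's
negative part \cite[Chapters III and V]{Na}. It is subadditive, and $N_\sigma(G)\le G$ if $G\ge0$.
The $\R$-divisor $G-N_\sigma(G)$ is pseudo-effective, and so is its restriction to any prime
divisor. We call an effective divisor $T$ \emph{rigid} if $N_\sigma(T)=T$, or equivalently
$\kappa_\sigma(T)=0$. Effective divisors contracted by a birational morphism are rigid.

\begin{lem}\label{l-rigid}
If $T$ is rigid, $G\ge0$ and $G\preceq T$, then $G$ is rigid.
\end{lem}
\begin{proof}
We have $T\le N_\sigma(G)+N_\sigma(T-G)$. With respect to an ample divisor, the two summands have
degree at most $\deg G$ and $\deg(T-G)$. So $\deg N_\sigma(G)=\deg G$, and $N_\sigma(G)=G$.
\end{proof}

\head{Neat models.}
We use the word model also for rational fibrations other than the Iitaka fibration. A prime divisor
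on $V$ is \emph{$f$-exceptional} if its image in $Y$ has codimension at least two. The model is
\emph{neat} if every such divisor is $\mu$-exceptional. By flattening \cite[Lemma 7.3]{Vi}, any
model becomes neat after a modification over a proper closed subset of $Y$. Models dominating a
neat model are neat.

If a prime divisor $Q\subset V$ maps onto a prime divisor $P\subset Y$, we say that $Q$ \emph{lies
over} $P$ and put $m_Q=\mult_Qf^*P$. Let $\Ram(f)=\sum(m_Q-1)Q$, summed over all such $Q$. The
horizontal and vertical parts of a divisor $\Theta$ are denoted by $\Theta^h$ and $\Theta^v$.

\head{Some results of \cite{BZ} and \cite{B23}.}

\begin{thm}[{\cite[Theorems 1.3, 1.5, 1.6, Proposition 5.1]{BZ}}]\label{t-BZ}
Let $\Lambda\subset[0,1]$ be a DCC set of real numbers, and let $(X,B+M)$ range over the
generalized pairs of type $(\Lambda,d,r)$.
\begin{itemize}
\item[(1)] If $K_X+B+M$ is big, then $|m(K_X+B+M)|$ defines a birational map for all $m$ divisible
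by a number depending only on $\Lambda,d,r$.
\item[(2)] The generalized lc thresholds, on open subsets of $X$, of effective $\R$-Cartier
divisors with coefficients in $\Lambda\cup\N$ form an ACC set.
\item[(3)] If $K_X+B+M\equiv0$, the coefficients of $B$ lie in a finite set depending only on
$\Lambda,d,r$.
\item[(4)] Suppose that $M=0$, that $-(K_X+B)$ is ample, and that $B$ is a sum of $s$ effective
ample divisors with coefficients at least $\lambda>0$. Then $s\le(d+1)/\lambda$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{B23}}]\label{t-Birkar}
For $k\in\N$ and $\epsilon>0$ there is $n\in\N$ with the following property. If $X$ is a projective
$\epsilon$-lc variety of dimension $k$, and $N$ is a nef and big integral divisor with
$K_X\preceq N$, then $|nN|$ defines a birational map.
\end{thm}

\begin{lem}\label{l-pot}
Let $Y$ be a smooth projective variety of dimension $k$, and assume that $|G|$ defines a birational
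map. If $N$ is integral and $K_Y+(2k+2)G\preceq N$, then $|N|$ defines a birational map.
\end{lem}
\begin{proof}
By \cite[Lemma 2.3.4]{HMX1}, $(2k+1)\rddown{G}$ is potentially birational. The divisor $N-K_Y$ is
obtained from it by adding a big, hence $\Q$-effective, divisor. So $N-K_Y$ is potentially
birational, and the same lemma gives the claim.
\end{proof}

\head{Adjunction for fibre spaces.}

\begin{thm}[{\cite[Theorem 3.4]{CP}}]\label{t-CP}
Let $f\colon V\to Y$ be a contraction of smooth projective varieties, smooth outside a simple normal
crossing divisor of $Y$ whose preimage has simple normal crossings. Let $(V,\Delta)$ be a log smooth
lc pair such that $(K_V+\Delta)|_F$ is pseudo-effective. Then $f^*K_Y+\Ram(f)\preceq K_V+\Delta$.
\end{thm}

Recall that the \emph{discriminant} of a (generalized) pair over a base $Z$ is $\sum(1-t_P)P$, where
$t_P$ is the (generalized) lc threshold of the pullback of $P$ over the generic point of $P$.

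\begin{thm}[{\cite[Theorem 1.5]{FiM}}]\label{t-FiM}
Let $\Lambda\subset[0,1]\cap\Q$ be finite and $d,r\in\N$. There is $q\in\N$ with the following
property. Let $(X,B+M)$ be of type $(\Lambda,d,r)$, and let $g\colon X\to Z$ be a contraction of
Fano type with $\dim Z>0$ and $K_X+B+M\sim_\Q0/Z$. Then
$$
q(K_X+B+M)\sim qg^*(K_Z+B_Z+M_Z),
$$
where $(Z,B_Z+M_Z)$ is generalized lc, $B_Z$ is the discriminant, and $q$ times the nef part is
Cartier on a resolution of $Z$.
\end{thm}

The next statement contains everything that we take from the recent preprints.

\begin{thm}\label{t-recent}
Let $\Lambda\subset[0,1]\cap\Q$ be a DCC set and $d\in\N$. There are $p\in\N$ and a DCC set
$\Omega\subset[0,1]\cap\Q$ such that the following hold for every projective lc pair $(X,B)$ of
dimension at most $d$ with coefficients in $\Lambda$.
\begin{itemize}
\item[(1)] If $K_X+B$ is pseudo-effective, then $(X,B)$ has a good minimal model.
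\item[(2)] If $K_X+B\equiv0$, then $p(K_X+B)\sim0$.
\item[(3)] If $f\colon X\to Y$ is a contraction with $K_X+B\sim_\Q0/Y$, then
$$
p(K_X+B)\sim pf^*(K_Y+B_Y+J_Y),
$$
where $B_Y$ is the discriminant and $(Y,B_Y+J_Y)$ is a generalized pair of type $(\Omega,d,p)$.
\end{itemize}
\end{thm}

Part (1) is \cite[Theorem 11.1]{O1}. Part (2) follows from (1) and \cite[Theorem 1.2]{O2}; see also
\cite[Corollary 1.5]{HLS}. In (3), the moduli b-divisor $J$ is nef by \cite{Am,FG}, the set $\Omega$
exists by \cite[Theorem 1.1]{HMX2}, and the Cartier index of $J$ is bounded by (2) and
\cite[Theorem 1.6]{HLS}; see also \cite{O3}. Up to linear equivalence, $pJ$ depends only on the
crepant birational class of the generic fibre \cite{Am}.

\section{Effective birationality of $K+B+N$}

This section contains the two birationality statements that we apply on the base of the Iitaka
fibration. We begin with a variant of the usual ACC argument for pseudo-effective thresholds
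(compare \cite[Theorem 8.1]{BZ}).

\begin{lem}\label{l-round}
Let $\Lambda\subset[0,1]$ be a DCC set containing $0$, and let $d,r\in\N$. There is a finite set
$\Lambda_0\subseteq\Lambda$ containing $0$ with the following property. Let $(X,B)$ be a projective
log smooth klt pair of dimension at most $d$ with coefficients in $\Lambda$. Let $rM$ be nef and
Cartier, and assume that $K_X+B+M$ is pseudo-effective. If $B_0$ is obtained by rounding each
coefficient of $B$ down to $\Lambda_0$, then $K_X+B_0+M$ is pseudo-effective.
\end{lem}
\begin{proof}
We may assume $\Lambda\ne\{0\}$. Let $\lambda$ be its least positive element. A DCC set is
countable, so $\Lambda$ is an increasing union of finite sets $\Lambda_i$ containing $0$ and
$\lambda$. Suppose that for each $i$ there is a counterexample $(X_i,B_i)$, $M_i$ for $\Lambda_i$,
and let $C_i$ be the rounded boundary. It has the same support as $B_i$.

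By \cite[Lemma 4.4]{BZ}, an LMMP on $K_{X_i}+C_i+M_i$ ends with a Mori fibre space $X_i'\to T_i$.
Since $K_{X_i'}+B_i'+M_i'$ is pseudo-effective, it is nef over $T_i$. Hence there is $\Delta_i'$
with
$$
C_i'\le\Delta_i'\le B_i'\quad\text{and}\quad K_{X_i'}+\Delta_i'+M_i'\equiv0/T_i .
$$
By Theorem \ref{t-BZ}(4) on a general fibre $F_i$, the number of horizontal components of $B_i'$ is
bounded. Passing to a subsequence, we assume that this number and $\dim F_i$ are constant. Let
$c_{k,i}\le\delta_{k,i}\le b_{k,i}$ be the coefficients of the $k$-th horizontal component
$B_{k,i}$ in $C_i'$, $\Delta_i'$, $B_i'$. We may assume that for each $k$ the sequence $b_{k,i}$ is
constant or strictly increasing, with limit $b_k$.

In the constant case $c_{k,i}=b_k$ for $i\gg0$. Since $B_i'-C_i'\not\equiv0/T_i$, the set $I$ of
indices of the second kind is nonempty. Let $k\in I$. For fixed $j$ and $i\gg j$ we have
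$b_{k,j}\in\Lambda_i$, so $c_{k,i}\ge b_{k,j}$. Thus $c_{k,i}$ and $\delta_{k,i}$ tend to $b_k$ and
are less than $b_k$. We may therefore assume that the $\delta_{k,i}$ strictly increase for $k\in I$.

On $F_i$, the generalized lc threshold of $\sum_{k\in I}b_kB_{k,i}$ with respect to
$\sum_{k\notin I}b_kB_{k,i}$ and the nef part is at least $\min_{k\in I}c_{k,i}/b_k$. This tends to
$1$, so by Theorem \ref{t-BZ}(2) the threshold is at least $1$ for $i\gg0$. Hence the restriction of
$(X_i',\Delta_i'+M_i')$ to $F_i$ is generalized lc. The $\delta_{k,i}$ form an infinite DCC set,
which contradicts Theorem \ref{t-BZ}(3).
\end{proof}

The next lemma lets us use Theorem \ref{t-Birkar} for divisors which are not nef.

\begin{lem}\label{l-key}
For $k,p\in\N$ there is $n=n(k,p)\in\N$ such that if:

$\bullet$ $(Y,B)$ is a projective log smooth klt pair of dimension $k$,

$\bullet$ $pB$ and $pN$ are integral divisors,

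$\bullet$ $H$ is nef and $K_Y+B+H$ is pseudo-effective, and

$\bullet$ $N-H$ is big,

\noindent then $|n(K_Y+B+N)|$ defines a birational map.
\end{lem}
\begin{proof}
Write $N-H\sim_\Q A+R$ with $A$ ample and $R\ge0$. Let $\pi\colon U\to Y$ be a log resolution of
$(Y,B+R)$. Let $B_U$ be the birational transform of $B$ plus $1-\frac1p$ times the reduced
exceptional divisor. The pair $(Y,B)$ is $\frac1p$-lc, so $K_U+B_U\ge\pi^*(K_Y+B)$. Put
$$
R_1=\tfrac1{2p}\rddown{2p\,\pi^*R},\qquad R_2=\pi^*R-R_1,\qquad G=K_U+B_U+\pi^*N-R_1 .
$$
Then $2pG$ is integral, and
$$
G\sim_\Q K_U+B_U+R_2+\pi^*(A+H).
$$
This divisor is big, because $K_U+B_U+\pi^*H$ is pseudo-effective.

The coefficients of $R_2$ are less than $\frac1{2p}$, and $A+H$ is ample. So we can choose a general
$0\le S\sim_\Q\pi^*(A+H)$ such that $\Gamma=B_U+R_2+S$ has simple normal crossing support and
coefficients at most $1-\frac1{2p}$. By \cite{BCHM}, $(U,\Gamma)$ has a $\Q$-factorial minimal model
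$(U',\Gamma')$. The variety $U'$ is $\frac1{2p}$-lc. The pushdown $2pG'$ is integral, nef and big,
and
$$
2pG'-K_{U'}\sim_\Q(2p-1)G'+\Gamma'
$$
is pseudo-effective. By Theorem \ref{t-Birkar}, $|nG'|$ defines a birational map for some $n$
depending only on $k,p$. Finally, $\pi_*G\le K_Y+B+N$, so
$$
H^0(nG')=H^0(nG)\subseteq H^0(n(K_Y+B+N)).\qedhere
$$
\end{proof}

We say that a divisor $B'$ \emph{controls the denominators} of $N$ if $\mult_PB'\ge1-1/e_P$ for
every prime divisor $P$, where $e_P$ is the denominator of $\mult_PN$. In this case
$\langle jN\rangle\le B'$ for every $j\in\N$. If moreover $K_Y+B'\preceq N$, then
\begin{equation}\label{eq-floor}
K_Y+(j-1)N\preceq\rddown{jN}.
\end{equation}

\begin{prop}\label{p-base-1}
Let $\Lambda\subset[0,1]\cap\Q$ be a DCC set and $k,r\in\N$. There is $j_0\in\N$ such that if:

$\bullet$ $(Y,B)$ is a projective log smooth klt pair of dimension $k$ with coefficients in
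$\Lambda$,

$\bullet$ $rM$ is nef and Cartier, and $K_Y+B+M$ is pseudo-effective,

$\bullet$ $N$ is big, and $B'\ge B$ controls its denominators, and

$\bullet$ $K_Y+B'+M\preceq N$,

\noindent then $|jN|$ defines a birational map for every $j\ge j_0$.
\end{prop}
\begin{proof}
Let $\Lambda_0$ and $B_0$ be given by Lemma \ref{l-round}. Choose $p$ divisible by $r$ with
$p\Lambda_0\subset\Z$. The coefficients of $B_0$ are at most $1-\frac1p$. As $K_Y+B_0+M$ is
pseudo-effective, we have $B'-B_0\preceq N$.

Let $\Sigma$ be the sum of the prime divisors with $e_P>2p$. Their coefficients in $B'$ exceed
$1-\frac1{2p}$, so
$$
\Sigma\le2p(B'-B_0)\preceq2pN .
$$
Put $q=(2p)!$ and $N_1=\rdup{qN}$. Then $N_1$ is big and $N_1\le qN+\Sigma\preceq(q+2p)N$. Apply
Lemma \ref{l-key} to $(Y,B_0)$, the nef divisor $M$, and the divisor $M+N_1$. With $n=n(k,p)$, we
find that
$$
G:=n(K_Y+B_0+M+N_1)\preceq n(1+q+2p)N
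$$
defines a birational map. By \eqref{eq-floor} and Lemma \ref{l-pot} we can take
$j_0=1+(2k+2)n(1+q+2p)$.
\end{proof}

\begin{prop}\label{p-base-2}
For $k\in\N$ there is $c_1(k)\in\N$ such that if:

$\bullet$ $Y$ is a smooth projective variety of dimension $k$,

$\bullet$ $N$ is big, $B'$ controls its denominators, and $K_Y+B'\preceq N$, and

$\bullet$ $H\preceq N$ is nef, and $K_Y+lH$ is pseudo-effective for some $l\in\N$,

\noindent then $|jN|$ defines a birational map for every $j\ge c_1(k)l$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the reduced divisor with the same support as $\langle N\rangle$. Then
$$
\Sigma\le2B'\preceq2(N-K_Y)\preceq2(l+1)N .
$$
So $N_1=\rdup{(l+1)N}$ satisfies $N_1\preceq3(l+1)N$, and $N_1-lH$ is big. Apply Lemma \ref{l-key}
to $(Y,0)$, the nef divisor $lH$, and $N_1$. With $n=n(k,1)$, the divisor
$n(K_Y+N_1)\preceq7nlN$ defines a birational map. By \eqref{eq-floor} and Lemma \ref{l-pot} we can
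take $c_1(k)=14n(k+1)+1$.
\end{proof}

\section{Descent to the base}

Let $X\overset{\mu}\leftarrow V\overset{f}\to Y$ be a model with $\dim Y>0$. For a divisor $\Theta$
on $V$ put
$$
f_\flat\Theta=\sum_P\Big(\min_{Q\text{ over }P}\frac{\mult_Q\Theta}{m_Q}\Big)P ,
$$
where $P$ runs through the prime divisors of $Y$. This is the construction underlying the canonical
bundle formula of \cite{FM}. Clearly $f_\flat(\Theta+f^*G)=f_\flat\Theta+G$. If the model is neat
and $\Theta^h\ge0$, then
\begin{equation}\label{eq-sections}
f^*H^0(Y,jf_\flat\Theta)\subseteq H^0(X,j\mu_*\Theta)\quad\text{for all }j\in\N .
\end{equation}
Indeed, $\Theta-f^*f_\flat\Theta$ is effective away from $f$-exceptional divisors, and $\mu$
contracts these.

The proof of the next lemma follows the treatment of degenerate divisors in \cite[III.5]{Na} and
\cite{GL}.

\begin{lem}\label{l-descent}
Let $T\ge0$ be a horizontal divisor on $V$ such that $T|_F$ is rigid. If $\Theta$ is
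pseudo-effective and $\Theta^h\le T$, then $f_\flat\Theta$ is pseudo-effective.
\end{lem}
\begin{proof}
We may assume $\Theta^h=T$. Let $A$ and $H$ be very ample on $V$ and $Y$, and put $n=\dim F$,
$k=\dim Y$.

Let $\Gamma$ be a component of $T$. Choose $0\le G_i\sim_\Q\Theta+\frac1iA$ such that
$\mult_\Gamma G_i$ tends to $\mult_\Gamma N_\sigma(\Theta)$. On a very general fibre we have
$G_i|_F\sim_\Q T|_F+\frac1iA|_F$, and the multiplicities along $\Gamma$ are unchanged. Since $T|_F$
is rigid, their limit is at least $\mult_\Gamma T$. Thus $N_\sigma(\Theta)\ge T$, and $\Theta^v$ is
pseudo-effective.

Let $\Pi=\Theta^v-N_\sigma(\Theta^v)$. It is vertical, because $\Pi|_F$ is both pseudo-effective and
$\le0$. We claim that for each $P$ the ratios $c_Q=\mult_Q\Pi/m_Q$, for $Q$ over $P$, are equal.
Suppose not, so that $n>0$. The fibres are connected. Hence there are $Q,Q_1$ over $P$ with $c_Q$
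maximal, $c_{Q_1}<c_Q$, and $Q\cap Q_1$ mapping onto $P$. Consider the curve class
$$
\gamma=Q\cdot f^*H^{k-1}\cdot A^{n-1}.
$$
We have $f^*P\cdot\gamma=0$. For a vertical prime divisor $Q'\ne Q$, the number $Q'\cdot\gamma$ is
positive if $Q\cap Q'$ maps onto $P$ and is zero otherwise. So
$\Pi\cdot\gamma=(\Pi-c_Qf^*P)\cdot\gamma<0$. This is impossible, as $\Pi|_Q$ is pseudo-effective.

Therefore $\Pi=f^*G+E$, where $G\le f_\flat\Theta$ and $E$ is supported on $f$-exceptional divisors.
The linear map $\alpha\mapsto f_*(\alpha\cdot A^n)$ preserves pseudo-effectivity of divisor classes
and sends $\Pi$ to $(A^n\cdot F)G$. So $G$ is pseudo-effective, and hence so is $f_\flat\Theta$.
\end{proof}

\begin{lem}\label{l-abundant}
Let $(X,B)$ be a projective klt pair with $X$ smooth and $K_X+B$ pseudo-effective. Let $T\ge0$ be a
divisor with $K_X+B\preceq T$ and $\kappa(T)=0$. Then $T$ is rigid.
\end{lem}
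\begin{proof}
Choose a rational $\delta>0$ such that $(X,B+\delta T)$ is klt. This pair has a good minimal model,
by Theorem \ref{t-recent}(1). On a high neat model of its Iitaka fibration we can write
$$
\mu^*(K_X+B+\delta T)\sim_\Q f^*H+G,
$$
where $H$ is nef and big, and $G\ge0$ is exceptional over the minimal model. Then $G|_F$ is rigid
and $\delta\mu^*T|_F\preceq G|_F$. By Lemma \ref{l-rigid}, $\mu^*T|_F$ is rigid.

Suppose $\dim Y>0$. The divisor $(1+\delta)\mu^*T-f^*H$ is pseudo-effective, so $f_\flat\mu^*T$ is
big by Lemma \ref{l-descent}. Then \eqref{eq-sections} gives $\kappa(T)>0$, a contradiction. So
$F=V$, and $\kappa_\sigma(T)=\kappa_\sigma(\mu^*T)=0$.
\end{proof}

\begin{lem}\label{l-phi}
Let $D$ be a $\Q$-Cartier divisor on $X$ with $\kappa(D)\ge0$, and let $b=b(D)$. Take a model of its
Iitaka fibration, and let $D_V$ be the sum of $\mu^*D$ and an effective $\mu$-exceptional divisor.
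Then there is a rational function $\varphi$ such that the horizontal part of $bD_V+\Div\varphi$ is
effective.
\end{lem}
\begin{proof}
The multiples of $D_V$ and $D$ have the same sections, so $\kappa(D_V|_F)=0$. Choose nonzero
$s_i\in H^0(m_iD_V)$ and integers $n_i$ with $\sum n_im_i=b$. The effective divisors
$D_V+\frac1{m_i}\Div s_i$ all have the same horizontal part $T$. For $\varphi=\prod s_i^{n_i}$, the
horizontal part of $bD_V+\Div\varphi$ is $bT$.
\end{proof}

In particular, if $\kappa(D)=0$, then $|mD|$ is nonempty for every multiple $m$ of $b(D)$. So this
case of our theorems is trivial.

\section{Examples}

\begin{exa}\label{e-torsion}
Let $W$ be an abelian variety and $L$ a torsion divisor of order $n$. Then $b(K_W+L)=n$. So the
exponent is unbounded in each of the four theorems, and it cannot be omitted from any of them.
\end{exa}

\begin{exa}\label{e-halphen}
Let $n\ge2$ and let $X$ be a Halphen surface of index $n$. That is, blow up nine points of a smooth
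plane cubic so that its birational transform $C$ has normal bundle of order $n$. We take $K_X=-C$.
The pencil $|nC|$ defines an elliptic fibration $X\to\PP^1$ with general fibre $F$, and
$h^0(mC)=\rddown{m/n}+1$. Consider the following data in Theorem \ref{t-pairs}, with $r=1$.
$$
\begin{array}{ccc|l}
B&M&L&\text{assumption that fails}\\ \hline
C&0&C&\text{klt (the pair is lc)}\\
\frac1nF&0&C&\text{DCC, as $n$ varies}\\
0&0&2C&\text{pseudo-effectivity in (iii)}\\
0&2C&0&\text{(v), for $n\ge3$}
\end{array}
$$
In each row $D$ is $C$ or $\frac1nF$. So $b(D)=1$, and $|mD|$ defines an Iitaka fibration only for
$m\ge n$. In the last row $D=K_X+M$ is semi-ample, $M$ is nef and Cartier, and $\iota(D)=n$. Hence
the bound in Theorem \ref{t-polarized} has to depend on $\iota$. Here $a(D)=2n$, in accordance with
Theorem \ref{t-optimal}.
\end{exa}

\section{Proof of main results}

By the remark after Lemma \ref{l-phi} we assume $\kappa(D)>0$ throughout. We only use models on
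which
\begin{equation}\label{eq-big}
f^*A\preceq\mu^*D\quad\text{for some big divisor $A$ on $Y$}.
\end{equation}
This holds as soon as $Y$ maps to the image of a system $|mD|$ defining the Iitaka fibration: take
$A$ to be $\frac1m$ times the pullback of a hyperplane section.

\begin{proof}(of Theorem \ref{t-pairs})
\emph{Step 1.} We pass to a smooth model. Add $0$ and the numbers $1-\frac1l$, $l\in\N$, to
$\Lambda$. Take a model as in (v) such that $\mu$ is a log resolution of $(X,B)$. Let $B_V$ be the
birational transform of $B$ plus $1-\frac1l$ times the reduced exceptional divisor. We take $l$ so
large that $K_V+B_V\ge\mu^*(K_X+B)$. Put
$$
M_V=\mu^*M,\qquad D_V=K_V+B_V+M_V+\rdup{\mu^*L}.
$$
Then $(V,B_V)$ is klt, $K_V+B_V+M_V$ is pseudo-effective, and $D_V-\mu^*D$ is effective and
exceptional. Whenever we replace $V$ with a higher model, we repeat this construction starting from
$V$. Note that $M_Y$ is nef.

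Let $b=b(D)$, let $\varphi$ be as in Lemma \ref{l-phi}, and put $T=(bD_V+\Div\varphi)^h$. Since
$M_V|_F\equiv0$, we have
$$
0\preceq(K_V+B_V)|_F\preceq T|_F .
$$
By Lemma \ref{l-abundant}, $T|_F$ is rigid. The same argument applies after adding the reduced
exceptional divisor to $D_V$, so $D$ is fibrewise rigid. It also follows that
$\kappa_\sigma((K_V+B_V)|_F)=0$.

\medskip
\emph{Step 2.} We apply the canonical bundle formula. By Theorem \ref{t-recent}(1), the very general
fibres of $(V,B_V)$ have good minimal models. So $(V,B_V)$ has a good minimal model $(V',B_{V'})$
over $Y$, by \cite[Theorem 2.12]{HX}. It comes with a contraction $V'\to Y'$ such that $Y'\to Y$ is
birational and $K_{V'}+B_{V'}\sim_\Q0/Y'$. Apply Theorem \ref{t-recent}(3) to this contraction, and
let $B_Y$ and $J_Y$ be the pushdowns to $Y$ of the discriminant and the moduli part. The
coefficients of $B_Y$ are in $\Omega$. They are less than $1$, since $(V',B_{V'})$ is klt.

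Modifying the model over a proper closed subset of $Y$ does not change the generic fibre, hence does
not change the moduli b-divisor. After such a modification we can assume that:

$\bullet$ the model is neat,

$\bullet$ $pJ_Y$ is nef and Cartier, and

$\bullet$ $(V,B_V)$ is relatively log smooth over the complement of a simple normal crossing divisor
of $Y$.

\noindent This last divisor contains $\Supp B_Y$, so $(Y,B_Y)$ is log smooth and klt.

Put $C=K_Y+B_Y+J_Y$. The morphism $Y'\to Y$ is an isomorphism over an open set $Y^0$ whose
complement has codimension at least two. So we can write
$$
K_V+B_V\sim_\Q f^*C+R,
$$
where, over $Y^0$, the divisor $R$ is effective and exceptional over $V'$, and $(V,B_V-R)$ is crepant
to $(V',B_{V'})$. In particular $R|_F$ is rigid. Over each prime divisor $P\subset Y$ some component
survives on $V'$, so $f_\flat R=0$. Applying Lemma \ref{l-descent} to $f^*(C+M_Y)+R$, we find that
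\begin{equation}\label{eq-pseff}
K_Y+B_Y+J_Y+M_Y\ \text{ is pseudo-effective.}
\end{equation}
For $Q$ over $P$, the log discrepancy of $Q$ with respect to $(V',B_{V'})$ is at most $1+\mult_QR$.
The definition of the discriminant therefore gives
\begin{equation}\label{eq-disc}
1-\mult_PB_Y\le\frac{1+\mult_QR}{m_Q}.
\end{equation}

\medskip
\emph{Step 3.} We replace $D_V$ with an integral divisor. Apply Lemma \ref{l-round} to $(V,B_V)$ and
$M_V$, and let $\Lambda_0$ and $B_0$ be the result. Then $B_V-B_0\preceq D_V$. By the DCC, the
nonzero coefficients of $B_V-B_0$ are at least some $\delta>0$ depending only on $\Lambda,d,r$. Fix
$q\ge1+1/\delta$ which is divisible by $r$ and satisfies $q\Lambda_0\subset\Z$. Define
$$
\Theta=\rddown{q(bD_V+\Div\varphi)},\qquad N=f_\flat\Theta .
$$
Then $0\le\Theta^h\le qT$. The discarded fractional part is
$$
\langle qbB_V\rangle\le\tfrac1\delta(B_V-B_0)\preceq\tfrac1\delta D_V ,
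$$
so $D_V\preceq\Theta$. By \eqref{eq-big} and Lemma \ref{l-descent} we get $A\preceq N$. Thus $N$ is
big.

\medskip
\emph{Step 4.} We control the denominators of $N$. For each $P$ choose $Q=Q(P)$ attaining the
minimum in the definition of $\mult_PN$, and put
$$
\Xi=\sum_P\frac{\mult_{Q(P)}R}{m_{Q(P)}}P\ \ge 0,\qquad B'=B_Y+\Xi .
$$
As $\Theta$ is integral, the denominator of $\mult_PN$ divides $m_Q$. By \eqref{eq-disc},
$\mult_PB'\ge1-1/m_Q$. So $B'$ controls the denominators of $N$.

Since $K_V+B_V+M_V\preceq\Theta$, the divisor $\Theta-R-f^*(C+M_Y)$ is pseudo-effective. Its
horizontal part is at most $qT$. Lemma \ref{l-descent} now gives
$$
C+M_Y\preceq f_\flat(\Theta-R)\le N-\Xi ,
$$
where the second inequality comes from evaluating at $Q(P)$. In other words,
$$
K_Y+B'+J_Y+M_Y\preceq N .
$$

\medskip
\emph{Step 5.} By \eqref{eq-pseff} and Step 4, Proposition \ref{p-base-1} applies to $(Y,B_Y)$ with
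the nef divisor $J_Y+M_Y$, whose Cartier index divides $pr$. So $|jN|$ defines a birational map for
all $j\ge j_0$, where $j_0$ depends only on $\Lambda,d,r$. Since
$\mu_*\Theta\le q(bD+\Div\varphi)$, the inclusion \eqref{eq-sections} gives
$$
\varphi^{jq}f^*H^0(Y,jN)\subseteq H^0(X,jqbD).
$$
Hence $|jqbD|$ defines an Iitaka fibration. Take $m(\Lambda,d,r)=j_0q$.
\end{proof}

\begin{proof}(of Theorem \ref{t-optimal})
Write $a=a(D)$ and $b=b(D)$. Suppose first that $|mD|$ defines an Iitaka fibration. Choose a model
such that $Y$ maps to its image, and let $G$ be the pullback of a hyperplane section. Then
$\frac1mf^*G\preceq\mu^*D$. By Kawamata-Viehweg vanishing, $h^0(K_Y+iG)$ is a polynomial of degree
$\kappa$ in $i\ge1$, so it is nonzero for some $i\le\kappa+1$. Thus $a\le(\kappa+1)m$.

For the converse, choose a model and a nef divisor $H$ such that $f^*H\preceq\mu^*D$ and
$K_Y+(a+b)H$ is pseudo-effective. These conditions persist on higher models. So we can assume that
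the model is neat, that $f$ is as in Theorem \ref{t-CP}, and that $\mu$ is a log resolution of
$(X,B)$. Let $B_V$ be the birational transform of $B$ plus the reduced exceptional divisor. Write
$K_V+B_V=\mu^*(K_X+B)+E$, and put $D_V=\rdup{\mu^*D+E}$. Then $D_V-\mu^*D$ is effective and
exceptional, and $K_V+B_V+\mu^*M\preceq D_V$.

Let $A_V$ be ample on $V$. For rational $\epsilon>0$, apply Theorem \ref{t-CP} to the sum of $B_V$
and a general effective divisor $\Q$-linearly equivalent to $\mu^*M+\epsilon A_V$. Letting
$\epsilon\to0$ gives
$$
f^*K_Y+\Ram(f)\preceq K_V+B_V+\mu^*M\preceq D_V .
$$

With $\varphi$ as in Lemma \ref{l-phi}, put $\Theta=bD_V+\Div\varphi$ and $N=f_\flat\Theta$. Since
$D$ is fibrewise rigid, $\Theta|_F$ is rigid. For each $P$ choose $Q(P)$ attaining the minimum for
$N$, and put $B'=\sum(1-1/m_{Q(P)})P$. This divisor controls the denominators of $N$. Three
applications of Lemma \ref{l-descent} give
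$$
A\preceq N,\qquad bH\preceq N,\qquad K_Y\preceq f_\flat(\Theta-\Ram(f))\le N-B' .
$$
Put $l=\rdup{(a+b)/b}\le2(a+b)/b$, and apply Proposition \ref{p-base-2} with the nef divisor $bH$.
It shows that $|jN|$ defines a birational map whenever $jb\ge2c_1(\kappa)(a+b)$. By
\eqref{eq-sections}, $|jbD|$ then defines an Iitaka fibration. Take $c(\kappa)=2c_1(\kappa)$.
\end{proof}

The next proof descends through Mori fibre spaces. Theorem \ref{t-FiM} is used for a related purpose
in \cite{Ha}.

\begin{proof}(of Theorem \ref{t-polarized})
We use induction on $d$, for all $\Lambda,r,b,\iota$ at once. Adding $0$ and $1$ to $\Lambda$ and
taking a log resolution, we assume that $(X,B)$ is log smooth.

\medskip
\emph{Step 1.} We reduce to the case where $D$ is pulled back from the base. By
\cite[Theorem 2.1, Proposition 4.4, Remark 4.5]{AK}, the Iitaka fibration is birational to an
equidimensional toroidal contraction $f\colon V\to Y$, where $Y$ is smooth and $V$ is
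$\Q$-factorial and klt. Moreover there is a birational morphism $\mu\colon V\to X$, factoring through
any given model, such that the toroidal boundary contains $\mu^{-1}(\Supp B)$.

Let $B_V$ be the birational transform of $B$ plus the exceptional prime divisors over $\Supp B$. Put
$M_V=\mu^*M$ and $D_V=K_V+B_V+M_V$. Then $(V,B_V)$ is lc, and $D_V-\mu^*D$ is effective and
exceptional. The operation $f_\flat$ makes sense here too, and there are no $f$-exceptional divisors.
So Lemma \ref{l-phi} gives
$$
D_V+\tfrac1b\Div\varphi=f^*C+R,\qquad R\ge0,\quad f_\flat R=0,\quad\kappa_\sigma(R|_F)=0 .
$$

Run an LMMP on $D_V$ over $Y$ with scaling of an ample divisor \cite[Section 4]{BZ}. It contracts
only components of $R$. After finitely many steps it reaches a $\Q$-factorial klt variety $V'$ on
which $R'$ is a limit of movable divisors over $Y$. On a very general fibre, $R'$ is then a limit of
movable divisors with $\kappa_\sigma=0$, so it vanishes there. Thus $R'$ is vertical and misses a
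component over each prime divisor of $Y$. The general negativity lemma \cite[Lemma 3.3]{B12} gives
$R'=0$.

We have obtained $f'\colon V'\to Y$ and a generalized pair $(V',B'+M')$ of type $(\Lambda,d,r)$. The
divisor $D'=K_{V'}+B'+M'$ satisfies $bD'\sim bf'^*C$, and $H^0(mD')=H^0(mD)$ for every $m$. Let $F'$
be a very general fibre of $f'$. The divisor $M'|_{F'}$ is pseudo-effective.

\medskip
\emph{Step 2.} Suppose that $M'|_{F'}\equiv0$. By Theorem \ref{t-recent}(2), $p(K_{V'}+B')\sim0$ on
the generic fibre. So $pbM'+\Div\chi$ is vertical for some rational function $\chi$.

On a common resolution of $V$ and $V'$, the pullback of $M'$ exceeds the nef pullback of $M_V$ by an
effective divisor, by the negativity lemma. This divisor is vertical, because $M'|_{F'}\equiv0$.
Hence
$$
G=r(pbM_V+\Div\chi)
$$
is a vertical nef Cartier divisor on $V$. By \cite[Lemma 3.3]{B12}, $G=f^*G_Y$ with
$G_Y=f_\flat G$, and $G_Y$ is nef. The pullback of $G$ to a resolution of $V$ is integral. So
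$m_Q\mult_PG_Y\in\Z$ for every $Q$ over $P$ on that resolution, and therefore $\iota G_Y$ is Cartier.

Put $M_Y=G_Y/(rpb)$. Then $rpbM'\sim rpbf'^*M_Y$, and so $K_{V'}+B'\sim_\Q0/Y$. Theorem
\ref{t-recent}(3) yields
$$
rpbD'\sim rpbf'^*(K_Y+B_Y+J_Y+M_Y).
$$
The generalized pair on $Y$ is of type $(\Omega,d,rpb\iota)$. Its log canonical divisor is big, since
$\kappa(D)=\dim Y$. We conclude by Theorem \ref{t-BZ}(1).

\medskip
\emph{Step 3.} Suppose that $M'|_{F'}\not\equiv0$. Then $K_{V'}+B'$ is not pseudo-effective over $Y$.
By \cite[Lemma 4.4]{BZ}, an LMMP on it over $Y$ ends with a Mori fibre space $g\colon V''\to Z$. The
LMMP is $D'$-trivial, so $(V'',B''+M'')$ is still generalized lc. As $V''$ is klt, $g$ is of Fano
type.

By Theorem \ref{t-BZ}(3), the coefficients of the $g$-horizontal part of $B''$ lie in a fixed finite
set. Since $g$ is extremal, the $g$-vertical part is the pullback of a divisor on $Z$, so it affects
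only the discriminant. Applying Theorem \ref{t-FiM} to the horizontal part and adding back the
vertical part, we get
$$
qD''\sim qg^*D_Z,\qquad D_Z=K_Z+B_Z+M_Z ,
$$
with $q$ depending only on $\Lambda,d,r$. By Theorem \ref{t-BZ}(2), the generalized pair
$(Z,B_Z+M_Z)$ is of type $(\Lambda_1,d-1,q)$ for a fixed rational DCC set $\Lambda_1$ containing $1$.

The sections of $mD_Z$ and $mD$ correspond when $q\mid m$. So $Z\to Y$ is the Iitaka fibration of
$D_Z$, and $b(D_Z)\mid qb$. As $D_Z\sim_\Q0/Y$, it is fibrewise rigid. Any model of $Z\to Y$ is
dominated by a model of the Iitaka fibration of $D$ with the same base. Over a given $P$, the
multiplicities on the latter are integral combinations of those on the former. Thus
$\iota(D_Z)\mid\iota$.

These properties are unchanged when we pass to a log resolution of $Z$ carrying the nef part and add
the reduced exceptional divisor to the birational transform of $B_Z$. The induction hypothesis
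applies to the resulting pair, which finishes the proof.
\end{proof}

\begin{proof}(of Theorem \ref{t-smooth})
Let $D=K_W+L$ and $\kappa=\kappa(D)$. Apply Theorem \ref{t-pairs} with $B=M=0$. It gives $m_0$,
depending only on $d$, such that $|m_0bD|$ defines an Iitaka fibration. By Step 1 of its proof, $D$
is fibrewise rigid.

Theorem \ref{t-optimal} first gives $a(D)\le(\kappa+1)m_0b$. It then shows that $|mD|$ defines an
Iitaka fibration for every multiple $m$ of $b$ with
$$
m\ge c(\kappa)\big((\kappa+1)m_0+1\big)b .
$$
Let $m(d)$ be the maximum of $c(\kappa)((\kappa+1)m_0+1)$ over $1\le\kappa\le d$. If the base is not
uniruled, then $a(D)=0$, and $m\ge c(\kappa)b$ suffices.
\end{proof}

\end{document}
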